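\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\Rot}{\mathcal R}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lennard-Jones lattice energy via the maximum principle]
{On Minima of the Lennard-Jones Lattice Energy: a Short Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta(s,z)$ denote the Epstein zeta function of the unit-area planar lattice with shape $z\in\HH$. Luo and Wei solved the Lennard-Jones problem
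\[
\min_{z\in\HH}\big(\zeta(6,z)-b\zeta(3,z)\big),\qquad b\in\R,
\]
by showing that the minimizer is successively hexagonal, rhombic, square and rectangular as $b$ grows. We give a short proof of their theorem which can be checked by hand. The maximum principle, applied to derivatives along a translation and a rotation of the hyperbolic plane, confines the minimizers to two sides of the fundamental domain. Each side is then settled by a fourth derivative estimate. Neither Fourier--Bessel expansions nor computer verifications are needed.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $z=x+iy$ belong to the upper half plane $\HH$, and let $L=y^{-1/2}(\Z\oplus z\Z)$ be the corresponding lattice of unit area. Its energy under the Riesz potential $r^{-2s}$, $s>1$, is the Epstein zeta function
\[
\zeta(s,z)=\sum_{(m,n)\in\Z^2\setminus\{0\}}\frac{y^s}{|mz+n|^{2s}}.
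\]
By the work of Rankin \cite{Ran}, Cassels \cite{Cas}, Ennola \cite{Enn} and Diananda \cite{Dia}, this energy is smallest at the hexagonal point $\rho=e^{i\pi/3}$. Montgomery \cite{Mon} proved the same for Gaussian potentials. The Lennard-Jones potential $r^{-12}-br^{-6}$ leads instead to
\begin{equation}\label{P}
\min_{z\in\HH}\big(\zeta(6,z)-b\zeta(3,z)\big),\qquad b\in\R,
\end{equation}
where the two terms compete. Blanc and Lewin \cite{BL} listed this problem as open. B\'etermin and Zhang \cite{BZ} and B\'etermin \cite{Bet16} showed that $\rho$ is optimal for small $b$. The full phase diagram was conjectured in \cite{Bet18}, studied numerically in \cite{TS}, and proved by Luo and Wei \cite{LW}. For other exponents and potentials see \cite{LWJ,SWZ}, and for related derivative estimates see \cite{DL}.

The function $\zeta(s,\cdot)$ is invariant under the group $\mathcal G$ generated by the reflections $z\mapsto-\bar z$, $1/\bar z$, $1-\bar z$. Every orbit meets the closure of
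\[
\D=\{z\in\HH:\ |z|>1,\ 0<x<\tfrac12\}
\]
exactly once, so we count minimizers in $\overline\D$. The sides of $\D$ are
\[
\Gamma_a=\{iy: y\ge1\},\quad
\Gamma_b=\{e^{i\theta}:\tfrac\pi3\le\theta\le\tfrac\pi2\},\quad
\Gamma_c=\{\tfrac12+iy: y>\tfrac{\sqrt3}2\}.
\]
As in \cite{LW}, $\xi(s)=\sum_{n\ge1}n^{-s}$ is the Riemann zeta function. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Luo--Wei \cite{LW}]\label{Th1}
There are thresholds $0<b_1<b_2<b_3<\infty$ such that the minimizers of \eqref{P} in $\overline\D$ are exactly the following.
\begin{enumerate}
\item If $b<b_1$: the hexagonal point $\rho$.
\item If $b=b_1$: the two points $\rho$ and $e^{i\theta_{b_1}}$, where $\frac\pi3<\theta_{b_1}<\frac\pi2$.
\item If $b_1<b<b_2$: one rhombic point $e^{i\theta_b}$. Here $d\theta_b/db>0$, and $b\mapsto\theta_b$ maps $(b_1,b_2)$ onto $(\theta_{b_1},\frac\pi2)$.
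\item If $b_2\le b\le b_3$: the square point $i$.
\item If $b>b_3$: one rectangular point $iy_b$, where $y_b>1$. Here $dy_b/db>0$, $b\mapsto y_b$ maps $(b_3,\infty)$ onto $(1,\infty)$, and
\[
y_b\sim\Big(\frac{\xi(6)}{2\xi(12)}\,b\Big)^{1/3}\qquad\text{as }b\to\infty.
\]
\end{enumerate}
The pair $(b_1,\theta_{b_1})$ is the only solution in $\R\times(\frac\pi3,\frac\pi2)$ of
\begin{equation}\label{b1}
\begin{aligned}
\zeta(6,e^{i\theta})-b\zeta(3,e^{i\theta})&=\zeta(6,\rho)-b\zeta(3,\rho),\\
\partial_\theta\big(\zeta(6,e^{i\theta})-b\zeta(3,e^{i\theta})\big)&=0.
\end{aligned}
\end{equation}
The other thresholds are
\begin{equation}\label{b23}
b_2=\lim_{y\to1/2}\frac{\partial_y\zeta(6,\frac12+iy)}{\partial_y\zeta(3,\frac12+iy)},
\qquad
b_3=\lim_{y\to1}\frac{\partial_y\zeta(6,iy)}{\partial_y\zeta(3,iy)},
\end{equation}
and $y_b$ is the only root $y>1$ of $\partial_y\zeta(6,iy)=b\,\partial_y\zeta(3,iy)$.
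\end{theorem}

\begin{remark}
Numerical evaluation of \eqref{b1} and \eqref{b23} gives $b_1\approx2.9463$, $b_2\approx2.9866$, $b_3\approx4.0774$ and $\theta_{b_1}\approx1.3347$. We quote these decimals from \cite[Sections 6--7]{LW} and make no use of them. The thresholds agree with the critical areas $A$ in \cite{TS} through $b=2A^3$. The value $2.9465$ in \cite[Theorem 1.1]{LW} appears to be a misprint.
\end{remark}

The proof in \cite{LW} reduces \eqref{P} to $\Gamma_a\cup\Gamma_b$ by estimating first and second derivatives of the Chowla--Selberg expansion in two variables. It treats three ranges of $b$, one of them with a check on $2^8$ cells. Ten further lemmas rest on omitted computations over intervals. In the proof below, infinite series are estimated only along two geodesics. The numerical input consists of eight constants with classical closed forms (Lemma \ref{Const}).

There are two main ideas.
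\begin{itemize}
\item Derivatives of $\zeta(s,\cdot)$ along Killing fields of $\HH$ are eigenfunctions of the hyperbolic Laplacian, so their signs are decided on $\partial\D$. For large $b$ we use the horizontal translation. For all other $b$ we use the rotation about $\rho$. In the second case each zeta function may be replaced by three of its terms, and Jensen's inequality finishes the argument.
\item In the variable $u=1/y$, the energy on $\Gamma_b$ has a positive fourth derivative for all relevant $b$, with room to spare. This limits the number of its critical points and yields the rhombic phase.
\end{itemize}

From \cite{LW} we keep the plan of reducing to $\Gamma_a\cup\Gamma_b$, the use of horizontal monotonicity for large $b$ (see also \cite{Bet18}), and the quotient of derivatives and its Wronskian on $\Gamma_a$. None of the estimates of that paper is used. The description of $b_1$ as the minimum of a quotient of differences follows B\'etermin \cite{Bet16,Bet21}. Differentiating eigenfunctions along Killing fields is a standard device, used for instance in the hot spots problem \cite{JM,Hat}.

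Section \ref{S2} contains the preliminaries. Sections \ref{S3} and \ref{S4} treat $\Gamma_a$ and $\Gamma_b$. Sections \ref{S5} and \ref{S6} establish the two monotonicity properties in $\D$, and Section \ref{S7} completes the proof.

\section{Preliminaries}\label{S2}

From now on $s\in\{3,6\}$. We sum over primitive vectors and put
\begin{equation}\label{Es}
E_s(z)=\frac{\zeta(s,z)}{4\xi(2s)}=\frac14\sum_{\gcd(m,n)=1}\frac{y^s}{|mz+n|^{2s}},
\qquad W_\beta=E_6-\beta E_3 .
\end{equation}
Then
\begin{equation}\label{scale}
\zeta(6,z)-b\zeta(3,z)=4\xi(12)W_\beta(z),\qquad\text{where }\ \beta=\frac{\xi(6)}{\xi(12)}\,b .
\end{equation}

Let $\Delta=y^2(\partial_x^2+\partial_y^2)$ be the hyperbolic Laplacian, and let $\nabla$ be the Euclidean gradient. Each summand $f$ in \eqref{Es} has the form $(\Im\gamma z)^s$ with $\gamma\in SL_2(\Z)$. Hence $\Delta f=s(s-1)f$ and $y|\nabla f|=sf$. In particular,
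\begin{equation}\label{eig}
\Delta E_3=6E_3,\qquad \Delta E_6=30E_6 .
\end{equation}
The terms with $m=0$ contribute $y^s/2$ to $E_s$. If $f$ is the sum of any family of the other terms, comparing the sum over $n$ with an integral gives
\begin{equation}\label{cusp}
f=O(y^{1-s}),\qquad|\nabla f|=O(y^{-s})\qquad\text{as }y\to\infty,\text{ uniformly in }x.
\end{equation}

\begin{lemma}[Maximum principle]\label{MP}
Let $\lambda>0$ and let $f$ be smooth on $\HH$. Suppose that $\Delta f\le\lambda f$ in $\D$, that $f\ge0$ on $\partial\D$, and that $\liminf f\ge0$ as $y\to\infty$ in $\D$. Then either $f>0$ in $\D$ or $f\equiv0$ in $\overline\D$.
\end{lemma}

\begin{proof}
A negative infimum would be attained inside $\D$, at a point where $\Delta f\ge0>\lambda f$. Hence $f\ge0$. The alternative is Hopf's strong maximum principle \cite[Theorem 3.5]{GT}.
\end{proof}

Let $\sum^*$ denote summation over coprime pairs $(m,n)$, and define
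\[
\nu_s=\sideset{}{^*}\sum_{m,n\ge1}(2mn)^{-s},\qquad
\mu_s=2\sideset{}{^*}\sum_{m>n\ge1}(m^2-n^2)^{-s}.
\]

\begin{lemma}[Eight constants]\label{Const}
We have $\nu_3<0.18$, $\nu_6<\frac1{60}$, $\mu_3<0.11$ and $\mu_6<0.003$. Moreover, with truncated decimals,
\begin{align*}
E_3(i)&=1.1448\ldots,& E_3(\rho)&=1.0176\ldots,\\
E_6(i)&=1.0157\ldots,& E_6(\rho)&=0.6336\ldots.
\end{align*}
\end{lemma}

\begin{proof}
The pairs $(m+n,m-n)$ with $m>|n|$ are the pairs of positive integers of equal parity. Extracting common divisors of $m$ and $n$, we obtain
\[
\nu_s=2^{-s}\frac{\xi(s)^2}{\xi(2s)},\qquad
1+\mu_s=\big(4^{-s}+(1-2^{-s})^2\big)\frac{\xi(s)^2}{\xi(2s)}.
\]
The classical factorizations of the zeta functions of $\Z[i]$ and $\Z[\rho]$ read
\[
E_s(i)=\frac{\xi(s)L_{-4}(s)}{\xi(2s)},\qquad
E_s(\rho)=\frac32\Big(\frac{\sqrt3}2\Big)^s\,\frac{\xi(s)L_{-3}(s)}{\xi(2s)},
\]
where $L_{-4}(s)=1-3^{-s}+5^{-s}-\cdots$ and $L_{-3}(s)=1-2^{-s}+4^{-s}-5^{-s}+\cdots$. It remains to insert the standard values, accurate to $10^{-6}$:
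\begin{gather*}
\xi(3)\approx1.202057,\qquad \xi(6)\approx1.017343,\qquad \xi(12)\approx1.000246,\\
L_{-4}(3)\approx0.968946,\qquad L_{-4}(6)\approx0.998685,\\
L_{-3}(3)\approx0.884024,\qquad L_{-3}(6)\approx0.984560.\qedhere
\end{gather*}
\end{proof}

\section{Location of the minimizers when $z\in\Gamma_a$}\label{S3}

Write $H_s(t)=E_s(ie^t)$. The goal of this section is the following.

\begin{theorem}[Minimizers on $\Gamma_a$]\label{ThA}
The quotient $\mathcal X=H_6'/H_3'$ has a positive derivative on $(0,\infty)$. It satisfies $\beta_3:=\mathcal X(0+)>3.9$, and $\mathcal X(t)\sim2e^{3t}$ as $t\to\infty$. The only minimizer of $W_\beta$ on $\Gamma_a$ is $i$ if $\beta\le\beta_3$, and is $ie^t$ with $t=\mathcal X^{-1}(\beta)$ if $\beta>\beta_3$.
\end{theorem}

Since $m^2e^t+n^2e^{-t}=2mn\cosh(t+\log\frac mn)$, we have
\begin{equation}\label{Hs}
H_s(t)=\cosh st+h_s(t),\qquad
h_s(t)=\sideset{}{^*}\sum_{m,n\ge1}(2mn)^{-s}\sech^s\Big(t+\log\frac mn\Big).
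\end{equation}
Thus $h_s$ is even, and it is a positive combination of translates of $\sech^s$ with total weight $\nu_s$. The function $S=\sech t\in(0,1]$ satisfies
\begin{equation}\label{S}
(S^k)''=k^2S^k-k(k+1)S^{k+2}.
\end{equation}

\begin{lemma}\label{H1}
For $t>0$,
\[
0<H_3'(t)\le3\sinh3t+0.2\,t,\qquad H_6'(t)\ge6\sinh6t-0.1\,t>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{S}, $(S^s)''\ge-s$. Also $(S^3)''=9S^3-12S^5<1.1$, the maximum being at $S^2=\frac9{20}$. Hence $-0.54\le h_3''\le0.2$ and $h_6''\ge-0.1$. Integrate these bounds, using $h_s'(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Applying \eqref{S} twice gives
\begin{align*}
(S^3)^{(4)}-25(S^3)''&=-144S^3-108S^5+360S^7\le360,\\
(S^6)^{(4)}-25(S^6)''&=396S^6-3150S^8+3024S^{10}\ge-3150.
\end{align*}
Therefore, by \eqref{Hs},
\[
H_3^{(4)}-25H_3''\le-144+360\nu_3<0,\qquad
H_6^{(4)}-25H_6''\ge396-3150\nu_6>0.
\]
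The odd derivatives of $H_s$ vanish at $0$. So $H_3'''<25H_3'$ and $H_6'''>25H_6'$ for $t>0$. As $H_3'$ and $H_6'$ are positive there,
\[
(H_6''H_3'-H_6'H_3'')'=H_6'''H_3'-H_6'H_3'''>0 .
\]
The expression in parentheses vanishes at $0$, and hence $\mathcal X'>0$ on $(0,\infty)$.

Lemma \ref{H1} gives $\beta_3\ge35.9/9.2>3.9$. Since $h_s'$ is bounded, $\mathcal X(t)\sim2e^{3t}$. The last assertion follows from $\frac d{dt}W_\beta(ie^t)=H_3'(t)\,(\mathcal X(t)-\beta)$.
\end{proof}

\section{Location of the minimizers when $z\in\Gamma_b$}\label{S4}

We parametrize $e^{i\theta}\in\Gamma_b$ by
\[
u=\frac1{\sin\theta}\in[1,u_0],\qquad u_0=\frac2{\sqrt3}.
\]
Thus $u=1$ is the square point and $u=u_0$ is the hexagonal point. Put $F_s(u)=E_s(e^{i\theta})$ and $w_\beta=F_6-\beta F_3$. This section is devoted to the following result.

\begin{theorem}[Minimizers on $\Gamma_b$]\label{ThB}
There exist $0<\beta_1<\beta_2<3.12$, with $\beta_2=F_6'(1)/F_3'(1)$, such that the set of minimizers of $w_\beta$ on $[1,u_0]$ is
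\[
\begin{cases}
\{u_0\},&\beta<\beta_1,\\
\{u_0,u_{\beta_1}\},&\beta=\beta_1,\\
\{u_\beta\},&\beta_1<\beta<\beta_2,\\
\{1\},&\beta\ge\beta_2.
\end{cases}
\]
Here $1<u_\beta<u_0$ and $du_\beta/d\beta<0$ on $[\beta_1,\beta_2)$, and $u_\beta\to1$ as $\beta\to\beta_2$. The pair $(\beta_1,u_{\beta_1})$ is the only solution in $\R\times(1,u_0)$ of $w_\beta(u)=w_\beta(u_0)$, $w_\beta'(u)=0$. Finally,
\begin{equation}\label{arcsign}
F_3'<0\quad\text{and}\quad w_\beta'>0\qquad\text{on }[1,u_0),\quad\text{for all }\beta\ge3.12.
\end{equation}
\end{theorem}

We need one estimate along the arc and one comparison at its endpoints. Write $u=\cosh t$ and $\cot\theta=\sinh t$, so that $t$ is the hyperbolic distance from $i$. On $\Gamma_b$,
\begin{equation}\label{form}
\frac{|mz+n|^2}y=(m^2+n^2)\cosh t+2mn\sinh t .
\end{equation}
For $m>n\ge1$ this equals $(m^2-n^2)\cosh(t+a_{mn})$, where $a_{mn}=\log\frac{m+n}{m-n}$. Separating the vectors with $|m|,|n|\le1$ in \eqref{Es}, we get
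\begin{equation}\label{Fs}
\begin{aligned}
F_s(u)&=u^{-s}+2^{-s}T_s(u)+r_s(u),\\
r_s(u)&=\sideset{}{^*}\sum_{m>n\ge1}\frac{\sech^s(t+a_{mn})+\sech^s(t-a_{mn})}{(m^2-n^2)^s}.
\end{aligned}
\end{equation}
Here $T_s(\cosh t)=\cosh st$, that is, $T_3=4u^3-3u$ and $T_6=32u^6-48u^4+18u^2-1$.

\begin{proposition}[Second and fourth derivatives]\label{Conv}
The functions $F_s$ are analytic on $[1,u_0]$. On this interval $F_s''>0$, and $w_\beta^{(4)}>0$ for $0\le\beta\le3.5$.
\end{proposition}

\begin{proof}
Let $t=\alpha+i\varphi$ with $|\varphi|<\frac\pi2$. For real $a$,
\[
|\cosh(t+a)|^2=\sinh^2(\alpha+a)+\cos^2\varphi\ge\cos^2\varphi .
\]
So the series in \eqref{Fs} is an even holomorphic function of $t$ in this strip, of modulus at most $\mu_s(\cos\varphi)^{-s}$. It is therefore a holomorphic function of $v=\cosh t$ in the half plane $\Re v>0$.

Fix $u\in[1,u_0]$ and note that
\[
|v-u|^2=(u-\cos\varphi)^2+(\cosh\alpha-1)(\cosh\alpha+1-2u\cos\varphi).
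\]
If $\cos\varphi<u/2$, the last product is nonnegative because $u^2<2$, and so $|v-u|>u/2$. Hence $|r_s|\le\mu_s(2/u)^s$ on the disc $|v-u|\le u/2$. By Cauchy's inequality,
\[
|r_s^{(k)}(u)|\le k!\,\mu_s\,(2/u)^{s+k}.
\]

For $k=2$ we have $2^{s+3}\mu_s<s(s+1)$ and $T_s''(u)>0$. Thus $F_s''>0$. For $k=4$ we obtain
\begin{align*}
u^7F_3^{(4)}&\le360+3072\mu_3<700,\\
u^7F_6^{(4)}&\ge(3024-24576\mu_6)u^{-3}+(180u^2-18)u^7\\
&\ge2950u^{-3}+162u^9\ge4\big(162\cdot(2950/3)^3\big)^{1/4}>2500,
\end{align*}
using the inequality of arithmetic and geometric means. Since $3.5\cdot700<2500$, the proposition follows.
\end{proof}

The group $\mathcal G$ contains a rotation of order three about $\rho$. Hence $\nabla E_s(\rho)=0$, and the Hessian of $E_s$ at $\rho$ is a multiple of the metric. In particular $F_s'(u_0)=0$, and Proposition \ref{Conv} gives $F_s'<0$ on $[1,u_0)$. We may therefore define
\[
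\mathcal Q(u)=\frac{F_6(u)-F_6(u_0)}{F_3(u)-F_3(u_0)},\qquad
\beta_2=\frac{F_6'(1)}{F_3'(1)},\qquad
\beta_\rho=\frac{F_6''(u_0)}{F_3''(u_0)}.
\]
With $\mathcal Q(u_0)=\beta_\rho$, the function $\mathcal Q$ is positive and continuous on $[1,u_0]$.

\begin{lemma}[A comparison at the endpoints]\label{Ends}
We have $\mathcal Q(1)<\beta_2<\beta_\rho<3.12$.
\end{lemma}

\begin{proof}
By \eqref{eig} and the form of the Hessian, $\beta_\rho=5E_6(\rho)/E_3(\rho)$. Lemma \ref{Const} now gives
\[
3.11<\beta_\rho<3.12,\qquad
\mathcal Q(1)<\frac{1.0158-0.6336}{1.1448-1.0177}<3.01 .
\]
The number $F_s'(1)$ is the second derivative of $F_s(\cosh t)$ at $t=0$. Put $N=m^2+n^2$ and $c=2mn/N$. By \eqref{form},
\[
F_s'(1)=-s+\frac{s^2}{2^s}+\sideset{}{^*}\sum_{m>n\ge1}\frac2{N^s}\big[s(s+1)c^2-s\big].
\]
Each bracket lies in $[-s,s^2]$, and the weights $2N^{-s}$ add up to $E_s(i)-1-2^{-s}$.

For $s=6$ the first two terms give $-5.4375$, and the total weight is less than $0.0002$. Hence $5.43<-F_6'(1)<5.44$.

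For $s=3$ the first two terms, together with the pairs $(2,1)$ and $(3,1)$, give
\[
-1.875+0.016\cdot4.68+0.002\cdot1.32=-1.79748.
\]
The remaining weight is $E_3(i)-1.143<0.0019$. Hence $1.78<-F_3'(1)<1.8032$. It follows that $3.01<\beta_2<3.06$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
We divide out the critical point $u_0$ by setting
\[
g_s(u)=\frac{F_s'(u)}{u-u_0}=\int_0^1F_s''\big(u_0+\tau(u-u_0)\big)\,d\tau>0,
\qquad G_\beta=g_6-\beta g_3 .
\]
Then $w_\beta'=-(u_0-u)G_\beta$. Differentiating under the integral and using Proposition \ref{Conv}, we find
\begin{equation}\label{Gconv}
G_\beta''>0\quad\text{on }[1,u_0],\qquad 0\le\beta\le3.5 .
\end{equation}
Moreover, $G_\beta(1)$ has the sign of $\beta_2-\beta$, and $G_\beta(u_0)$ has the sign of $\beta_\rho-\beta$. So $G_{3.12}$ is negative at both endpoints, and hence on the whole interval. Since $G_\beta$ decreases with $\beta$, this proves \eqref{arcsign}.

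\emph{The hexagonal point.} Let $\beta_1=\min_{[1,u_0]}\mathcal Q$. By Lemma \ref{Ends}, $0<\beta_1<\beta_2$, and this minimum is not attained at $u_0$. We have
\[
w_\beta(u)-w_\beta(u_0)=\big(F_3(u)-F_3(u_0)\big)\big(\mathcal Q(u)-\beta\big).
\]
Thus $u_0$ is the only minimizer if $\beta<\beta_1$. It is one of at least two minimizers if $\beta=\beta_1$, and it is not a minimizer if $\beta>\beta_1$.

\emph{The cases $\beta_1\le\beta<\beta_2$.} Here $w_\beta'(1)<0$, so there is a minimizer $u_\beta\in(1,u_0)$. At such a point $G_\beta$ passes from positive to negative values. By \eqref{Gconv} this happens at most once, and $G_\beta'(u_\beta)<0$. Hence $u_\beta$ is unique, and the implicit function theorem gives
\[
\frac{du_\beta}{d\beta}=\frac{g_3(u_\beta)}{G_\beta'(u_\beta)}<0 .
\]

\emph{The cases $\beta\ge\beta_2$.} Since $G_{\beta_2}(1)=0$, \eqref{Gconv} shows that $G_{\beta_2}'>0$ at any other zero of $G_{\beta_2}$. This has two consequences. First, $\lim_{\beta\uparrow\beta_2}u_\beta$ is a zero at which $G_{\beta_2}'\le0$, so it equals $1$. Second, $w_{\beta_2}$ has no interior minimizer, so its only minimizer is $1$. The same holds for $w_\beta=w_{\beta_2}-(\beta-\beta_2)F_3$ when $\beta>\beta_2$, because $F_3$ is largest at $1$.

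\emph{The equations for $\beta_1$.} The pair $(\beta_1,u_{\beta_1})$ clearly solves them. Conversely, suppose that $1<u<u_0$, $w_\beta(u)=w_\beta(u_0)$ and $w_\beta'(u)=0$. Then $G_\beta(u)=0$, which forces $0<\beta<3.12$. Rolle's theorem gives a second zero in $(u,u_0)$. By \eqref{Gconv}, the signs of $w_\beta'$ are successively $-,+,-$. So $u$ and $u_0$ are both minimizers, and $(\beta,u)=(\beta_1,u_{\beta_1})$.
\end{proof}

\section{The horizontal monotonicity: the cases $\beta\ge3.12$}\label{S5}

For large $\beta$, the signs on the arc propagate to $\D$ without any further estimate.

\begin{theorem}\label{ThH}
If $\beta\ge3.12$, then $\partial_xW_\beta>0$ in $\D$.
\end{theorem}

\begin{proof}
By reflection symmetry, the normal derivative of $E_s$ vanishes on each side of $\D$. Hence
\[
\partial_xE_s=0\quad\text{on }\Gamma_a\cup\Gamma_c,\qquad
\partial_xE_s=F_s'(u)\cot\theta\quad\text{on }\Gamma_b .
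\]
By \eqref{arcsign}, the functions $-\partial_xE_3$ and $\partial_xW_\beta$ are nonnegative on $\partial\D$ and not identically zero. By \eqref{cusp}, they tend to zero as $y\to\infty$.

Since $\partial_x$ commutes with $\Delta$, Lemma \ref{MP} with $\lambda=6$ gives $\partial_xE_3<0$ in $\D$. Then \eqref{eig} yields
\[
\Delta(\partial_xW_\beta)=30\,\partial_xW_\beta+24\beta\,\partial_xE_3\le30\,\partial_xW_\beta .
\]
A second application of Lemma \ref{MP} finishes the proof.
\end{proof}

\section{The rotational monotonicity: the cases $\beta\le3.12$}\label{S6}

The flow of $\dot z=-(z^2-z+1)$ consists of real M\"obius maps fixing $\rho$, that is, of hyperbolic rotations about $\rho$. Its generator
\[
\Rot=(y^2-x^2+x-1)\,\partial_x+(1-2x)y\,\partial_y
\]
therefore commutes with $\Delta$. The counterpart of Theorem \ref{ThH} is as follows.

\begin{theorem}\label{ThR}
If $\beta\le3.12$, then $\Rot W_\beta>0$ in $\D$.
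\end{theorem}

We compare $E_s$ with the contribution of $\pm(0,1)$, $\pm(1,0)$, $\pm(1,-1)$ to \eqref{Es}, namely
\[
M_s=\frac{p_1^s+p_2^s+p_3^s}2,\qquad
p_1=y,\quad p_2=\frac y{|z|^2},\quad p_3=\frac y{|z-1|^2}.
\]

\begin{proposition}[The three leading terms]\label{Model}
In $\D$ we have $\Rot M_6\ge3.24\,\Rot M_3>0$.
\end{proposition}

\begin{proposition}[A comparison with the full series]\label{Comp}
In $\D$ we have
\[
0\le\Rot E_3\le1.03\,\Rot M_3,\qquad \Rot E_6\ge0.995\,\Rot M_6 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThR}]
By the two propositions,
\[
\Rot W_\beta\ge\Rot E_6-3.12\,\Rot E_3\ge(0.995\cdot3.24-3.12\cdot1.03)\,\Rot M_3>0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{Model}}
Differentiation gives
\begin{equation}\label{cyc}
\Rot\frac1{p_1}=\frac1{p_2}-\frac1{p_3},\qquad
\Rot\frac1{p_2}=\frac1{p_3}-\frac1{p_1},\qquad
\Rot\frac1{p_3}=\frac1{p_1}-\frac1{p_2}.
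\end{equation}
Consequently
\[
\Rot M_s=\frac s{2p_1p_2p_3}\Big(p_1^{s+2}(p_2-p_3)+p_2^{s+2}(p_3-p_1)+p_3^{s+2}(p_1-p_2)\Big).
\]
The sum in parentheses equals $V=(p_1-p_2)(p_1-p_3)(p_2-p_3)$ times the second divided difference of $p^{s+2}$ at $p_1,p_2,p_3$.

Let $\ell=\sum\omega_jp_j$, and let $\langle\cdot\rangle$ denote the average over the simplex $\omega_j\ge0$, $\sum\omega_j=1$. By the Hermite--Genocchi formula, the second divided difference of a function $f$ is $\frac12\langle f''(\ell)\rangle$. Hence
\begin{equation}\label{RM}
\Rot M_s=\frac{s(s+1)(s+2)}4\,\frac V{p_1p_2p_3}\,\langle\ell^s\rangle .
\end{equation}
This is positive in $\D$, where $p_1>p_2>p_3$. Put $P=p_1+p_2+p_3=3\langle\ell\rangle$. By Jensen's inequality,
\[
\frac{\Rot M_6}{\Rot M_3}=\frac{28}5\,\frac{\langle\ell^6\rangle}{\langle\ell^3\rangle}
\ge\frac{28}5\langle\ell^3\rangle\ge\frac{28}5\Big(\frac P3\Big)^3 .
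\]
As $\frac{28}5(\frac56)^3>3.24$, it suffices to show that $P\ge\frac52$ in $\D$. This is a form of the well-known inequality $\frac1{A+B}+\frac1{B+C}+\frac1{C+A}\ge\frac52$ for $A,B,C\ge0$ with $AB+BC+CA=1$. We include a proof.

Let $\gamma(z)=1/(1-z)$, a map of order three. The function $P=\Im(z+\gamma z+\gamma^2z)$ is harmonic and $\gamma$-invariant. The ideal triangle with vertices $0,1,\infty$ contains $\D$, and $\gamma$ permutes its vertices and its sides cyclically. Since $P\ge y$, the function $P$ tends to $+\infty$ at each vertex within the triangle. Its minimum over the triangle is therefore attained on the side $x=0$. There $P=c+1/c$ with $c=y+1/y\ge2$, so $P\ge\frac52$. \qed

\subsection{Proof of Proposition \ref{Comp}}
We apply Lemma \ref{MP} to the three functions
\[
\Rot E_3,\qquad 1.03\,\Rot M_3-\Rot E_3,\qquad \Rot E_6-0.995\,\Rot M_6 .
\]
Each solves $\Delta f=s(s-1)f$ for the relevant $s$. Each differs from a positive multiple of $\Rot M_s>0$ by $\pm\Rot(E_s-M_s)$, which is $O(y^{2-s})$ by \eqref{cusp}. So the condition at infinity holds, and only the three sides remain to be checked.

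On $\Gamma_c$ the field $\Rot$ is horizontal. On $\Gamma_b$ it is radial, since $z^2-z+1=(2x-1)z$ when $|z|=1$. Thus $\Rot$ is normal to these two sides, and $\Rot E_s=0$ on them. By \eqref{RM}, $\Rot M_s=0$ there as well, because $p_2=p_3$ on $\Gamma_c$ and $p_1=p_2$ on $\Gamma_b$.

At $z=ie^t\in\Gamma_a$ we have $(p_1,p_2,p_3)=(e^t,e^{-t},1/(2\cosh t))$. Using $\partial_xE_s=0$ and \eqref{cyc}, we find
\[
\Rot E_s=H_s'(t),\qquad
\Rot M_s=s\sinh st+\frac{s\tanh t}{2(2\cosh t)^s}\ge s^2t .
\]
For $s=6$ the last fraction is at most $3t/64\le0.05\,t$. Lemma \ref{H1} now gives
\begin{gather*}
0\le\Rot E_3\le\Rot M_3+0.2\,t\le1.03\,\Rot M_3,\\
\Rot E_6\ge\Rot M_6-0.15\,t\ge0.995\,\Rot M_6 .
\end{gather*}
All three functions are thus nonnegative on $\partial\D$, and hence in $\D$. \qed

\section{Proof of Theorem \ref{Th1}}\label{S7}

By \eqref{cusp}, $W_\beta\to+\infty$ as $y\to\infty$. So $W_\beta$ attains its minimum on $\overline\D$. Let $Y=\partial_x$ if $\beta\ge3.12$, and let $Y=\Rot$ otherwise. By Theorems \ref{ThH} and \ref{ThR}, $YW_\beta>0$ in $\D$. Hence no minimizer lies in $\D$.

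On $\Gamma_c$ the field $Y$ equals $\partial_x$ or $(y^2-\frac34)\partial_x$, and so it points strictly out of $\D$. Each point of $\Gamma_c$ is thus reached from inside $\D$ by an integral curve along which $W_\beta$ strictly increases. Therefore all minimizers lie on $\Gamma_a\cup\Gamma_b$.

These two sides meet at $i$, and $0<\beta_1<\beta_2<3.12<\beta_3$. If $\beta\le\beta_3$, the only minimizer on $\Gamma_a$ is $i$, so the global minimizers are those of Theorem \ref{ThB}. If $\beta>\beta_3$, the only minimizer on $\Gamma_b$ is $i$, so the global minimizer is that of Theorem \ref{ThA}. With $b$ and $\beta$ related by \eqref{scale}, put
\[
b_j=\frac{\xi(12)}{\xi(6)}\,\beta_j,\qquad
\theta_b=\arcsin\frac1{u_\beta},\qquad
y_b=\exp\mathcal X^{-1}(\beta).
\]
Then Theorems \ref{ThA} and \ref{ThB} give assertions (1)--(5), the characterization \eqref{b1}, and the formulas for $b_3$ and $y_b$. In particular, $\beta=\mathcal X(\log y_b)\sim2y_b^3$ is the stated asymptotic law.

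Finally, the element $z\mapsto1/(1-z)$ of $\mathcal G$ sends $e^{i\theta}$ to $\frac12+\frac i2\cot\frac\theta2$. A quotient of two derivatives does not depend on the parametrization of the curve. So $\beta_2=F_6'(1)/F_3'(1)$ is the formula for $b_2$ in \eqref{b23}. \qed

\end{document}
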